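\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\operatorname{\mathbb E{}}}
\renewcommand{\P}{\operatorname{\mathbb P{}}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\M}{M_r^{(\le\ell)}(n)}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceil}[1]{\lceil#1\rceil}

\begin{document}

\title{Codes Identifying Large Sets of Words\\ in Binary Hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code $C\subseteq\F^n$ is $(r,\le\ell)$-identifying if every set of at most
$\ell$ words is determined by the codewords within distance $r$ of it. Let
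$\M$ be the minimum size of such a code, and let $h$ be the binary entropy
function. Janson and Laihonen proved that $\frac1n\log_2\M\to1-h(\rho)$ when
$\ell$ is fixed and $r/n\to\rho<1/2$.

We let $\ell$ grow linearly, $\ell/n\to\lambda$, and prove that
\[
\lim_{n\to\infty}\frac1n\log_2\M
=1-(1-2\lambda)\,h\Bigl(\frac{\rho}{1-2\lambda}\Bigr)
\]
on more than nine tenths of the triangle $\rho+\lambda<1/2$ in which codes
exist. The formula fails in a strip along the line $\rho+\lambda=1/2$. It
follows that, for $0<\rho<1/2$, the limit is $1-h(\rho)$ if and only if
$\ell=o(n)$. We also settle a question of Janson and Laihonen by showing that,
for $\ell\ge3$ and $r\ge1$, a code exists exactly when
$r\le\floor{n/2}+2-\ell$, and we reduce their bound $O(n^{2^{\ell-1}+1})$ for
$r=n/2-O(1)$ to $O(n^{\ell/2+1})$.
\end{abstract}

\section{Introduction}

We work in the Hamming space $\F^n$, where $\F=\{0,1\}$. Its elements are
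called \emph{words} and its nonempty subsets \emph{codes}. We write
$[n]=\{1,\dots,n\}$, $\supp(x)$ for the set of nonzero coordinates of a word
$x$, $d(x,y)$ for the Hamming distance, and $\sd$ for symmetric difference.
For $x\in\F^n$ and $X\subseteq\F^n$, put
\[
B_r(x)=\{z\in\F^n\mid d(x,z)\le r\},\qquad B_r(X)=\bigcup_{x\in X}B_r(x).
\]
A ball $B_r(x)$ contains $V(n,r)=\sum_{i\le r}\binom ni$ words. The binary
entropy function is $h(x)=-x\log_2x-(1-x)\log_2(1-x)$.

\begin{definition}
A code $C\subseteq\F^n$ is \emph{$(r,\le\ell)$-identifying} if the map
$X\mapsto B_r(X)\cap C$ is injective on the subsets of $\F^n$ with at most
$\ell$ elements, the empty set included.
\end{definition}

The minimum size of such a code is denoted by $\M$, with the value $\infty$ if
there is none.

Identifying codes go back to Karpovsky, Chakrabarty and Levitin \cite{KCL}. In
their model the words are processors, each codeword reports whether there is a
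fault within distance $r$, and $\ell$ is the number of simultaneous faults
that can be located from the reports. See \cite{HJL} for a recent survey.

The growth rate of $\M$ for $r/n\to\rho$ was found for $\ell=1$ by Honkala and
Lobstein \cite{HL}. For fixed $\ell>1$, Exoo, Laihonen and Ranto \cite{ELR}
gave an upper bound when $\rho\le1/(2\ell+1)$. Janson and Laihonen \cite{JL}
then proved that
\begin{equation}\label{jl}
\lim_{n\to\infty}\frac1n\log_2\M=1-h(\rho)
\end{equation}
for every fixed $\ell$ and every $\rho\in[0,1/2)$. This is the asymptotic
result recorded in \cite[Theorem 3.22]{HJL}, and we know of no later
improvement. Its proof divides the coordinates into $2^\ell$ classes and uses
a compactness argument, so it gives no information on how fast $\ell$ may
grow.

Our main result determines the growth rate when both $r$ and $\ell$ are linear
in $n$. Define
\[
R(\rho,\lambda)=1-(1-2\lambda)\,h\Bigl(\frac{\rho}{1-2\lambda}\Bigr).
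\]

\begin{theorem}\label{Tmain}
Let $\rho\in[0,1/2)$ and $\ell\ge1$. Assume that $r/n\to\rho$ and
$\ell/n\to\lambda$, where
\begin{equation}\label{range}
0\le\lambda<\max\Bigl(\frac12-\frac{10\rho}{9},\ \frac{1-h(\rho)}2\Bigr).
\end{equation}
Then
\[
\lim_{n\to\infty}\frac1n\log_2\M=R(\rho,\lambda).
\]
Consequently, if $r/n\to\rho\in(0,1/2)$, then \eqref{jl} holds for a sequence
$\ell=\ell(n)\ge1$ if and only if $\ell=o(n)$.
\end{theorem}

This follows from an estimate for finite $n$, which determines $\M$ up to a
factor $O(\ell n)$. (Both theorems are proved in Section~\ref{Smain}.)

\begin{theorem}\label{Tfinite}
Let $\ell\ge1$, $m=n+1-2\ell$ and $1\le r\le m/2$. Suppose that
\begin{equation}\label{cond}
r\le\tfrac9{20}m-2\sqrt m\qquad\text{or}\qquad V(n+1,r-1)\le2^{m-1}.
\end{equation}
Then
\[
\frac14\cdot\frac{2^n}{\binom mr}\le\M\le360\,\ell n\cdot\frac{2^n}{\binom mr}.
\]
\end{theorem}

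To judge the range \eqref{range}, one needs to know when codes exist at all.
For $\ell=2$ and $n\ge2$, they exist exactly when $r\le\floor{n/2}-1$
\cite{JL}. For $\ell\ge3$ and $r\ge1$, the condition $r\le\floor{n/2}+2-\ell$
is necessary (\cite{LR}; see \cite{JL}). It is sufficient for $r=1$, by
Laihonen's characterization of $(1,\le\ell)$-identifying codes as
$(2\ell-1)$-fold coverings \cite{L}. For fixed $\ell$ and large $n$, the
largest radius reached in \cite{JL} is $\floor{n/2}-2^\ell$, and the true
maximum is left there as an open question. We answer it for all $n$ and
$\ell\ge3$.

\begin{theorem}\label{Texist}
Let $\ell\ge3$ and $r\ge1$. There is an $(r,\le\ell)$-identifying code in
$\F^n$ if and only if $r\le\floor{n/2}+2-\ell$.
\end{theorem}

Thus the natural domain for $(\rho,\lambda)$ is the triangle
$\rho+\lambda<1/2$. The first term in \eqref{range} corresponds to
$\rho/(1-2\lambda)<0.45$ and already covers nine tenths of its area. The
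second term adds an interval of values of $\lambda$ for each remaining $\rho$.
We do not determine the growth rate in the rest of the triangle. Some
restriction is needed, however, as we show in Section~\ref{Smain}.

\begin{theorem}\label{Tfail}
Let $r/n\to\rho>0$ and $\ell/n\to\lambda>0$, where
\[
0<\frac12-\rho-\lambda<\min\Bigl(\frac\lambda{10},\frac{1-2\lambda}{200}\Bigr).
\]
Then
\[
\liminf_{n\to\infty}\frac1n\log_2\M\ge1-2\rho>R(\rho,\lambda).
\]
\end{theorem}

Taking $\lambda\ge1/22$ shows that the constant $0.45$ cannot be replaced by
any number greater than $0.495$.

Our last two results include radii close to $n/2$. They are proved, together
with Theorem~\ref{Texist}, in Section~\ref{Slarge}. First, for $\ell=o(n)$ the
entropy formula holds up to the largest radius for which codes exist.

\begin{theorem}\label{Tsub}
Let $2\le\ell=o(n)$. Then, uniformly for
$0\le r\le\floor{n/2}-\max(1,\ell-2)$,
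\[
\frac1n\log_2\M=1-h(r/n)+o(1).
\]
\end{theorem}

Second, let $\ell$ and $L$ be fixed and $r=\floor{n/2}-L$. It is shown in
\cite{JL} that $\M=O(n^{2^{\ell-1}+1})$ if $L\ge2^\ell$, and an explicit code
of size $O(n^3)$ is given there for $\ell=2$, $L=1$. The exponent is in fact
$\ell/2+O(1)$, for every admissible $L$.

\begin{theorem}\label{Tpoly}
Fix $\ell\ge2$ and $L\ge\max(1,\ell-2)$, and let $r=\floor{n/2}-L$. There are
constants $a,A>0$ such that, for all large $n$,
\[
a\,n^{(\ell-1)/2}\le\M\le A\,n^{\ell/2+1}.
\]
\end{theorem}

\begin{remark}
Janson and Laihonen also ask whether, for $r=\floor{n/2}-L$, the sets
$B_r(X)\sd B_r(Y)$ with $X\ne Y$ and $1\le|X|,|Y|\le\ell$ always have at least
$c\binom nr$ elements. The example that gives the lower bound in
Theorem~\ref{Tpoly} shows that the answer is no for every $\ell\ge3$.
\end{remark}

\section{Proofs of the main results}\label{Smain}

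Let $\mu=\mu_n(r,\ell)$ be the minimum of $|B_r(X)\sd B_r(Y)|$ over distinct,
possibly empty, sets $X,Y\subseteq\F^n$ of size at most $\ell$. A code is
identifying precisely when it meets all these symmetric differences. So a code
exists if and only if $\mu>0$, and in that case, for $n\ge2$,
\begin{equation}\label{basic}
\frac{2^n}{\mu}\le\M\le3\ell n\,\frac{2^n}{\mu}.
\end{equation}
The upper bound is essentially that of \cite{ELR}, which is also used in
\cite{JL}. The lower bound is the usual averaging bound for vertex-transitive
graphs, cf.\ \cite{GPRSV}. We recall the arguments. An identifying code meets
all $2^n$ translates of a symmetric difference of size $\mu$, and each
codeword lies in $\mu$ of them. In the other direction, there are fewer than
$(2^n+1)^{2\ell}\le e^{2\ell n}$ pairs $X,Y$, and $\ceil{2\ell n2^n/\mu}$
independent uniform words all miss a given symmetric difference with
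probability at most $e^{-2\ell n}$.

To estimate $\mu$ we add a parity coordinate. Throughout, let $N=n+1$, so that
$\ceil{N/2}=\floor{n/2}+1$. A \emph{system} is a list
$\cY=(Y_1,\dots,Y_\ell)$ of nonempty subsets of $[N]$ of even size, with
repetitions allowed. A set $Z\subseteq[N]$ is \emph{good} for $\cY$ if
\[
|Z\cap Y_j|<|Y_j|/2\qquad\text{for every }j.
\]
Let $f_k=f_k(\cY)$ be the number of good sets of size $k$. Subsets of good
sets are good, and adding sets to the system cannot increase $f_k$.

For $x\in\F^n$, let $\hat x$ be the subset of $[N]$ of even size with
$\hat x\cap[n]=\supp(x)$. For $z\in\F^n$, let $Z\subseteq[N]$ be defined by
$Z\cap[n]=\supp(z)$ and $|Z|\equiv r\pmod 2$. Then $|\hat x\sd Z|$ equals
$d(x,z)$ or $d(x,z)+1$, and it has the parity of $r$. Hence
\[
d(x,z)\le r\iff|\hat x\sd Z|\le r.
\]
If $|Z|=r$, then $|\hat y\sd Z|>r$ is equivalent to
$|Z\cap\hat y|<|\hat y|/2$. Given $Y\subseteq\F^n$ and $x\notin Y$, let
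$\cY(x,Y)$ be the system of the sets $\hat x\sd\hat y$, $y\in Y$. Translating
$x$ to $0$, we obtain
\begin{equation}\label{lower}
|B_r(x)\setminus B_r(Y)|\ge f_r(\cY(x,Y)).
\end{equation}
Equality holds if the system contains a \emph{pair}, that is, a set $Y_j$ of
size two, because then $|Y_j\sd Z|\le r$ whenever $|Z|\le r-2$. Comparing $Y$
with $Y\cup\{0\}$, we see that
\begin{equation}\label{upper}
\mu_n(r,\ell)\le f_r(\cY)\quad
\text{if $\cY$ has at most $\ell-1$ sets and contains a pair.}
\end{equation}

A system of $\ell$ disjoint pairs has $f_r=\binom{N-2\ell}r$. The key estimate
is that, under \eqref{cond}, this is the minimum up to an absolute constant.

\begin{theorem}\label{Tcount}
Let $\cY$ be a system of $\ell$ sets, let $m=N-2\ell$ and $1\le r\le m/2$, and
assume \eqref{cond}. Then $f_r\ge\frac1{120}\binom mr$.
\end{theorem}

\begin{remark}
The sets that are not good form a union of $2\ell$ intersecting families.
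Unions of a fixed number of arbitrary intersecting families of $r$-sets are
studied by Frankl and F\"uredi \cite{FF} and by Ellis and Lifshitz \cite{EL}.
Here the number of families may be linear in $N$, and we make use of their
special form.
\end{remark}

We prepare the proof with two observations. The first is that, for
$1\le r\le m$ and $\theta=f_r/\binom mr$,
\begin{equation}\label{kk}
\theta<1\quad\Longrightarrow\quad
f_k\le\theta\binom mk\ \text{ for all }k\ge r.
\end{equation}
Indeed, if $f_k>0$, write $f_k=\binom xk$ with real $x\ge k$. Lov\'asz's form
of the Kruskal--Katona theorem \cite[Problem 13.31]{Lo} says that a family of
$\binom xk$ sets of size $k$ has at least $\binom xr$ subsets of size $r$.
Hence $\binom xr\le\theta\binom mr$, so $k\le x<m$, and
\[
\frac{f_k}{\binom mk}=\prod_{i=0}^{k-1}\frac{x-i}{m-i}
\le\prod_{i=0}^{r-1}\frac{x-i}{m-i}\le\theta.
\]

The second observation is numerical. Let $p=9/20$, $q=11/20$ and
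$U_k\sim\Bi(2k,p)$, and write $u_+=\max(u,0)$. Then
\begin{equation}\label{excess}
e_k:=\E(U_k-k+1)_+<0.892\qquad\text{for all }k\ge2.
\end{equation}
The first three values are
\begin{align*}
e_2&=4p-1+q^4=0.8915\ldots,\\
e_3&=6p-2+2q^6+6pq^5=0.8912\ldots,\\
e_4&=8p-3+3q^8+16pq^7+28p^2q^6=0.8916\ldots,
\end{align*}
so it suffices to show that $e_k$ decreases for $k\ge4$. We may regard $U_k-k$
as a random walk with steps $1,0,-1$ of probabilities $p^2,2pq,q^2$. Since
$q^2-p^2=0.1$,
\[
e_{k+1}-e_k=0.2025\,\P(U_k=k-1)-0.1\,\P(U_k\ge k).
\]
With $t=p/q=9/11$, the terms $U_k=k,\dots,k+3$ give
\[
\frac{\P(U_k\ge k)}{\P(U_k=k-1)}\ge Q_k:=
\frac{k+1}k\,t+t^2+\frac{k-1}{k+2}\,t^3+\frac{(k-1)(k-2)}{(k+2)(k+3)}\,t^4.
\]
Now $Q_4=2.030\ldots>2.025$. Moreover,
\[
Q_{k+1}-Q_k=\frac t{(k+2)(k+3)}
\Bigl(3t^2+\frac{8(k-1)}{k+4}\,t^3-\frac{(k+2)(k+3)}{k(k+1)}\Bigr),
\]
and for $k\ge4$ the bracket is at least $3t^2+3t^3-2.1>0$. This proves
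\eqref{excess}.

\begin{proof}[Proof of Theorem \ref{Tcount}]
Write $|Y_j|=2k_j$ and $\theta=f_r/\binom mr$. We may assume that $\theta<1$.

1) Suppose that $r\le pm-2\sqrt m$. We build a good set by a random greedy
procedure. Let $\xi_1,\dots,\xi_N$ be independent, each equal to $1$ with
probability $p$ and to $0$ otherwise. Start with $Z=\emptyset$ and examine
$i=1,\dots,N$ in turn. Call step $i$ \emph{free} if $Z\cup\{i\}$ is good for
the current $Z$, and \emph{blocked} otherwise. Add $i$ to $Z$ if the step is
free and $\xi_i=1$. Let $\cE$ be the event that at least $m$ steps are free.
We bound $\P(\cE)$ from both sides.

Let $b_j$ be the number of $i\in Y_j$ that are preceded by at least $k_j-1$
points $i'\in Y_j$ with $\xi_{i'}=1$. Step $i$ can be blocked only if $Z$
already has $k_j-1$ points in some $Y_j$ containing $i$. Hence at most
$\sum_jb_j$ steps are blocked, however the sets $Y_j$ overlap.

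If $k_j=1$, then $b_j=2$. In general, whether $i$ is counted by $b_j$ is
independent of $\xi_i$, and the number of counted points with $\xi_i=1$ is
$\bigl(\sum_{i\in Y_j}\xi_i-k_j+1\bigr)_+$. Therefore $p\E b_j=e_{k_j}$. Let
$J=\{j:k_j\ge2\}$. If $J\ne\emptyset$, then \eqref{excess} and Markov's
inequality give
\[
\P\Bigl(\sum_{j\in J}b_j>2|J|\Bigr)\le\frac{0.892}{2p}<0.9912,
\]
and if $J=\emptyset$ this probability is zero. Outside this event at most
$2\ell$ steps are blocked. Thus
\begin{equation}\label{Elow}
\P(\cE)>0.0088.
\end{equation}

On $\cE$, let $\omega\in\{0,1\}^m$ list the values $\xi_i$ at the first $m$
free steps, and let $Z^*$ be the set $Z$ just after the $m$th free step.
Either of $\omega$ and $Z^*$ allows us to replay the procedure up to that
step, so each determines the other. Also, $|Z^*|$ is the number of ones in
$\omega$. Hence at most $\min\bigl(f_k,\binom mk\bigr)$ strings $\omega$ with
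$k$ ones can occur. Each of them prescribes the values of $m$ specified
variables $\xi_i$, and so has probability $p^kq^{m-k}$. By \eqref{kk} and
Hoeffding's inequality,
\[
\P(\cE)\le\P\bigl(\Bi(m,p)<r\bigr)+\theta\sum_{k=r}^m\binom mkp^kq^{m-k}
\le e^{-8}+\theta.
\]
Together with \eqref{Elow}, this yields $\theta>0.0084>1/120$.

2) Suppose that $V(N,r-1)\le2^{m-1}$. The proportion of sets $Z\subseteq[N]$
with $|Z\cap Y_j|<k_j$ is
$\frac12\bigl(1-\binom{2k_j}{k_j}4^{-k_j}\bigr)\ge\frac14$. By the
Harris--Kleitman inequality \cite{K}, families closed under taking subsets are
positively correlated under the uniform measure. So there are at least
$4^{-\ell}2^N=2^m$ good sets. At most $2^{m-1}$ of them have size less than
$r$, and \eqref{kk} gives
\[
2^{m-1}\le\sum_{k\ge r}f_k\le\theta2^m.
\]
Hence $\theta\ge1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tfinite}]
If $X\ne Y$, we may assume that there is a word $x\in X\setminus Y$. By
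\eqref{lower} and Theorem~\ref{Tcount}, applied after extending $\cY(x,Y)$ to
$\ell$ sets if necessary, $\mu\ge\frac1{120}\binom mr$.

For $\ell\ge2$, apply \eqref{upper} to $\ell-1$ disjoint pairs. Since
$r\le m/2$,
\[
\mu\le\binom{m+2}r=\frac{(m+2)(m+1)}{(m+2-r)(m+1-r)}\binom mr\le4\binom mr.
\]
For $\ell=1$, two adjacent words give $\mu\le2\binom{n-1}r=2\binom mr$. Now
use \eqref{basic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
If $r=0$, then $\M=2^n$, in agreement with $R(0,\lambda)=1$. So assume that
$r\ge1$. By \eqref{range}, either $\rho<\frac9{20}(1-2\lambda)$ or
$h(\rho)<1-2\lambda$. Since $2\rho\le h(\rho)$, in both cases $r\le m/2$ for
large $n$. Since $V(N,r-1)\le2^{Nh(r/N)}$, in both cases \eqref{cond} holds
for large $n$. The limit now follows from Theorem~\ref{Tfinite} and Stirling's
formula.

The case $\lambda=0$ gives \eqref{jl} for $\ell=o(n)$. Conversely, let
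$\rho>0$ and suppose that $\ell/n\not\to0$. Then $\ell\ge\lambda n$ along a
subsequence, for some $\lambda>0$ satisfying \eqref{range}. The number $\M$ is
nondecreasing in $\ell$, and $R(\rho,\lambda)>1-h(\rho)$ because $h$ is
strictly concave and $h(0)=0$. So \eqref{jl} fails.
\end{proof}

Near the line $\rho+\lambda=1/2$, disjoint pairs are no longer extremal.

\begin{proof}[Proof of Theorem \ref{Tfail}]
Let
\[
D=\ceil{N/2}-(\ell-1)-r=\bigl(\tfrac12-\rho-\lambda+o(1)\bigr)n,
\qquad b=10D.
\]
For large $n$, the hypothesis allows us to partition the first $2\floor{N/2}$
points of $[N]$ into $b$ sets of size $22$, $\ell-2-b\ge1$ pairs, and one
further nonempty set of even size. This is a system of $\ell-1$ sets.

For a good $r$-set $Z$, write $|Z\cap Y_j|=|Y_j|/2-1-u_j$. Then $u_j\ge0$ and
$\sum_ju_j\le D$. There are at most $\binom{11D}D\le(11e)^D\le30^D$ choices
for the numbers $u_j$ belonging to the sets of size $22$. Given these, there
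are at most $\binom{22}{10}<0.617\cdot2^{20}$ choices for $Z$ inside each such
set. Further, $Z$ avoids the pairs, and $N-2\ell+4-20b$ points remain. Since
$30\cdot0.617^{10}<1/4$,
\[
f_r\le2^{N-2\ell+4}\bigl(30\cdot0.617^{10}\bigr)^D
\le2^{N-2\ell+4-2D}\le2^{2r+2}.
\]
By \eqref{upper} and \eqref{basic}, $\M\ge2^{n-2r-2}$. Finally,
$R(\rho,\lambda)<1-2\rho$ because $h(x)>2x$ for $0<x<1/2$.
\end{proof}

\section{Codes with the largest possible radius}\label{Slarge}

The \emph{degree} $\deg(i)$ of a point $i\in[N]$ in a system $\cY$ is the
number of indices $j$ with $i\in Y_j$. We measure how far $\cY$ is from being
a partition by
\[
\Delta(\cY)=\sum_{i\in[N]}|\deg(i)-1|.
\]
Theorems \ref{Texist}, \ref{Tsub} and \ref{Tpoly} rest on three results. The
first produces large good sets, and gains one extra point unless the system is
almost a partition. The second shows that this exception can always be
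avoided. The third turns one good set into many when $\ell$ is fixed.

\begin{theorem}\label{Tgood}
Let $\cY$ be a system of $\ell\ge1$ sets and let $r\ge0$. Suppose that
\begin{enumerate}
\item[(i)] $r\le\ceil{N/2}-\ell$, or
\item[(ii)] $r\le\ceil{N/2}-\ell+1$ and $\Delta(\cY)\ge2$.
\end{enumerate}
Then $f_r>0$. If moreover $\ell=o(N)$, then $f_r\ge2^{-o(N)}\binom Nr$,
uniformly in $\cY$ and $r$.
\end{theorem}

\begin{theorem}\label{Trigid}
Let $n\ge4$, and let $X,Y\subseteq\F^n$ be distinct sets with
$|X|=|Y|=\ell\ge3$. Then $\Delta(\cY(x,Y))\ge2$ for some $x\in X\setminus Y$,
or $\Delta(\cY(y,X))\ge2$ for some $y\in Y\setminus X$.
\end{theorem}

\begin{theorem}\label{Tmany}
For every $\ell\ge1$ and $K\ge0$ there is $c>0$ such that the following holds.
If $0\le N-2r\le K$ and a system of $\ell$ sets has $f_r>0$, then
$f_r\ge cN^{-\ell/2}2^N$.
\end{theorem}

It is convenient to describe a set $Z$ by its \emph{slack}
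$\sigma(A)=|A|-2|Z\cap A|$ on subsets $A\subseteq[N]$. The slack is additive,
$|Z|=(N-\sigma([N]))/2$, and $Z$ is good exactly when $\sigma(Y_j)>0$ for all
$j$. On the parts $A$ of a partition of $[N]$, we may prescribe any slacks
satisfying
\begin{equation}\label{feas}
\sigma(A)\equiv|A|\pmod2,\qquad|\sigma(A)|\le|A|.
\end{equation}

We also need Schrijver's strengthening \cite{S} of the Lov\'asz--Kneser
theorem. Let $v\ge2k\ge2$, and call a $k$-subset of a cyclically ordered
$v$-set \emph{stable} if it contains no two consecutive points. The theorem
says that the stable $k$-sets cannot be covered by $v-2k+1$ intersecting
families. The number of stable $k$-sets is $\frac v{v-k}\binom{v-k}{v-2k}$.
Manurangsi and Suksompong \cite{MS} use the Lov\'asz--Kneser theorem to find
small ``agreeable'' sets of items, and the first part of the next proof is a
counting version of that idea.

\begin{proof}[Proof of Theorem \ref{Tgood}]
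We find good sets of one common size, which is at least $N/2-\ell$ in general
and at least $N/2-\ell+1$ when $\Delta(\cY)\ge2$. When $\ell=o(N)$, we find
$2^{N-o(N)}$ of them. This suffices, since $f_k/\binom Nk$ is nonincreasing in
$k$ for any family closed under taking subsets.

Let $T$ be a smallest set meeting every $Y_j$, and put $\tau=|T|\le\ell$. Let
$P$ consist of two points of degree $0$, or of all such points if there are
fewer than two, and put $u=|P|$. The sets $T$ and $P$ are disjoint. Let
\[
W=[N]\setminus(T\cup P),\qquad v=|W|,\qquad
k=\max\bigl(0,\ceil{(v-\ell)/2}\bigr).
\]
We claim that there is a $k$-set $Z'\subseteq W$ with
\begin{equation}\label{weak}
|Z'\cap Y_j|\le|W\cap Y_j|/2\qquad\text{for every }j.
\end{equation}
This is trivial if $k=0$. Otherwise $v-2k\in\{\ell-1,\ell\}$. For each $j$,
the $k$-sets violating the $j$th inequality form an intersecting family. By
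Schrijver's theorem, every cyclic order of $W$ therefore has a stable $k$-set
satisfying \eqref{weak}. There are at most $2V(N,\ell)$ stable $k$-sets, so
averaging over the cyclic orders shows that at least $\binom vk/(2V(N,\ell))$
sets satisfy \eqref{weak}. For $\ell=o(N)$ this number is $2^{N-o(N)}$.

Since $|W\cap Y_j|<|Y_j|$ for all $j$, each resulting set $Z'\cup P$ is good.
Its size is
\[
k+u\ge\frac N2-\ell+\frac{\ell-\tau+u}2.
\]
This settles (i), and also (ii) when $\ell-\tau+u\ge2$.

Assume from now on that $\Delta(\cY)\ge2$ and $\ell-\tau+u\le1$. If
$\tau=\ell$, the sets $Y_j$ are pairwise disjoint and $\Delta(\cY)=u\le1$, a
contradiction. Hence $\tau=\ell-1$ and $u=0$. It follows that every degree is
$1$ or $2$, and that at least two points have degree $2$. Consider the graph
on $[\ell]$ that joins $i$ and $j$ when $Y_i\cap Y_j\ne\emptyset$. As
$\tau=\ell-1$, it has no two disjoint edges, so its edges form a star or a
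triangle.

Let $A_j$ be the set of points lying only in $Y_j$, and let
$S_{ij}=Y_i\cap Y_j$. These sets partition $[N]$. In both cases we prescribe
slacks on them that satisfy \eqref{feas}, such that every $\sigma(Y_j)>0$ and
$\sigma([N])\le2\ell-2$.

1) The edges form a star, say with centre $1$. For $j\ge2$, put
\[
\sigma(S_{1j})=
\begin{cases}
|S_{1j}|,&|S_{1j}|\le1,\\
2,&|S_{1j}|\ge2\text{ even},\\
3,&|S_{1j}|\ge3\text{ odd},
\end{cases}
\qquad\sigma(A_j)=2-\sigma(S_{1j}).
\]
Put $\sigma(A_1)=0$ if $|A_1|$ is even, and $\sigma(A_1)=-1$ otherwise.
Condition \eqref{feas} holds because each $Y_j$ is nonempty and of even size.
We have $\sigma(Y_j)=2$ for $j\ge2$. Since $\sum_{j\ge2}|S_{1j}|\ge2$, also
$\sigma(Y_1)\ge2-1>0$. Finally,
$\sigma([N])=2(\ell-1)+\sigma(A_1)\le2\ell-2$.

2) The edges form a triangle, say on $1,2,3$. Put $\sigma(A_j)=2$ for $j\ge4$.
Give each of $S_{12},S_{13},S_{23}$ slack $1$ if its size is odd and $2$ if it
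is even. Give each of $A_1,A_2,A_3$ slack $-1$ if its size is odd and $0$ if
it is even. Then every $\sigma(Y_j)>0$. If three, two or one of the sets
$S_{12},S_{13},S_{23}$ have odd size, these six slacks sum to $3$, $2$ or $3$,
respectively. If none has odd size, then $A_1,A_2,A_3$ have even size, and we
change $\sigma(S_{23})$ to $0$. This keeps every $\sigma(Y_j)$ positive and
makes the sum $4$. In all cases $\sigma([N])\le4+2(\ell-3)=2\ell-2$.

Every set with the prescribed slacks is good and has size at least
$N/2-\ell+1$. There are at most $2\ell$ nonempty parts, and each slack is at
most $3$ in absolute value. A part of size $s$ thus allows at least
$c_02^s/(s+1)$ choices, with an absolute constant $c_0\in(0,1]$. By the
arithmetic--geometric mean inequality, the number of sets is at least
\[
2^Nc_0^{2\ell}\Bigl(1+\frac N{2\ell}\Bigr)^{-2\ell},
\]
which is $2^{N-o(N)}$ when $\ell=o(N)$.
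\end{proof}

\begin{proof}[Proof of Theorem \ref{Trigid}]
Identify each word $x$ with $\hat x$, viewed as a word of even weight and
length $N\ge5$. Distinct words then differ in at least two places. The degree
$\deg_{x,Y}(i)$ of $i$ in $\cY(x,Y)$ is the number of words of $Y$ that differ
from $x$ at $i$. Suppose that $\Delta\le1$ for all the systems in the
statement. Note that $|X\setminus Y|=|Y\setminus X|$.

1) Let $X\setminus Y=\{x\}$ and $Y\setminus X=\{y\}$. Among the places where
$x$ and $y$ differ there is one, say $i$, with $\deg_{x,Y}(i)=1$. All words of
$X\cap Y$ agree with $x$ at $i$. Hence $\deg_{y,X}(i)=\ell\ge3$, a
contradiction.

2) Let $|X\setminus Y|\ge2$, and take any two words $x,x'\in X\setminus Y$. At
a place $i$ where they differ, $\deg_{x,Y}(i)+\deg_{x',Y}(i)=\ell$. Such a
place contributes at least $\ell-2$ to the sum
$\Delta(\cY(x,Y))+\Delta(\cY(x',Y))$, which is at most $2$. Consequently
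$\ell=3$, and $x,x'$ differ in exactly two places $i_1,i_2$. Moreover,
$\deg_{x,Y}$ is $1$ or $2$ at these two places and is $1$ everywhere else.

In particular, there is no place at which all three words of $Y$ agree. By
symmetry, the same is true of $X$. So the third word $w$ of $X$ differs from
$x$ in all the $N-2\ge3$ places outside $\{i_1,i_2\}$. Any two words of
$X\setminus Y$ differ in only two places, so $w\in Y$. Since $\deg_{x,Y}=1$
outside $\{i_1,i_2\}$, the other two words of $Y$ agree with $x$ there. But
the only words of even weight that do so are $x$ and $x'$, and they are not in
$Y$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmany}]
All constants in this proof depend only on $\ell$ and $K$. As in \cite{JL},
split $[N]$ into classes indexed by $\alpha\in\{0,1\}^\ell$, where class
$\alpha$ consists of the points that lie in $Y_j$ exactly for those $j$ with
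$\alpha_j=1$. Let $n_\alpha$ be the size of class $\alpha$. For an integer
vector $\sigma=(\sigma_\alpha)$, put
\[
\phi_0(\sigma)=\sum_\alpha\sigma_\alpha,\qquad
\phi_j(\sigma)=\sum_\alpha\alpha_j\sigma_\alpha\quad(1\le j\le\ell).
\]
Let $\Sigma$ be the set of integer vectors such that
$\sigma_\alpha\equiv n_\alpha\pmod2$ for all $\alpha$, $\phi_0(\sigma)=N-2r$,
and $\phi_j(\sigma)>0$ for $j\ge1$. The slack vectors of the good $r$-sets are
exactly the $\sigma\in\Sigma$ with $|\sigma_\alpha|\le n_\alpha$ for all
$\alpha$.

We first find a bounded slack vector. Write $\sigma'\preceq\sigma$ if
$\sigma'_\alpha\sigma_\alpha\ge0$ and $|\sigma'_\alpha|\le|\sigma_\alpha|$ for
all $\alpha$. By Dickson's lemma, applied in each orthant, $\Sigma$ has
finitely many minimal elements. Only finitely many sets $\Sigma$ arise for
given $\ell$ and $K$, so the entries of all these minimal elements are bounded
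by a constant $K_1\ge1$. Since $f_r>0$, there is thus $\sigma^0\in\Sigma$ with
$|\sigma^0_\alpha|\le\min(K_1,n_\alpha)$ for all $\alpha$.

Next we perturb $\sigma^0$. List the indices $\alpha$ in order of
nonincreasing $n_\alpha$. Call $\alpha$ a \emph{pivot} if
$(1,\alpha_1,\dots,\alpha_{\ell-1})\in\mathbb Q^\ell$ is not in the span of
the corresponding earlier vectors. There are at most $\ell$ pivots. For each
non-pivot $\alpha$, a linear dependence gives a vector $g^\alpha$ of even
integers, supported on $\alpha$ and the earlier pivots, such that
$g^\alpha_\alpha\ne0$ and
\[
\phi_0(g^\alpha)=\dots=\phi_{\ell-1}(g^\alpha)=0.
\]
There are finitely many possible orders, so the entries of these vectors may
be bounded by a constant $K_2$. Put $\eta=1/(K_1+2^\ell K_2)$ and consider the
vectors
\[
\sigma=\sigma^0+\sum_{\alpha\text{ non-pivot}}u_\alpha g^\alpha,\qquad
u_\alpha\in\mathbb Z,\quad|u_\alpha|\le\eta\sqrt{n_\alpha}.
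\]
They are distinct, and their number is at least
$c_1\prod_{\alpha\text{ non-pivot}}(n_\alpha+1)^{1/2}$. By the symmetry
$u\mapsto-u$, at least half of them satisfy
$\phi_\ell(\sigma)\ge\phi_\ell(\sigma^0)$, and these belong to $\Sigma$.

Note that $g^\alpha_\beta\ne0$ implies $n_\alpha\le n_\beta$. If
$n_\beta<\eta^{-2}$, it follows that $\sigma_\beta=\sigma^0_\beta$. Otherwise
$|\sigma_\beta|\le K_1+2^\ell K_2\eta\sqrt{n_\beta}\le\sqrt{n_\beta}$. In both
cases $|\sigma_\beta|\le n_\beta$, and Stirling's formula gives
\[
\binom{n_\beta}{(n_\beta-\sigma_\beta)/2}\ge c_22^{n_\beta}(n_\beta+1)^{-1/2}.
\]
Multiplying over $\beta$ and summing over our vectors $\sigma\in\Sigma$, we
get
\[
f_r\ge c_32^N\prod_{\beta\text{ pivot}}(n_\beta+1)^{-1/2}
\ge cN^{-\ell/2}2^N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{Texist}, \ref{Tsub} and \ref{Tpoly}]
The case $r=0$ of Theorem~\ref{Tsub} is trivial, so let $r\ge1$ throughout.

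1) We begin with existence and the upper bounds. Let $\ell\ge2$ and
$r\le\floor{n/2}-\max(1,\ell-2)$; this forces $n\ge4$. Take distinct sets $X$
and $Y$ with $|Y|\le|X|\le\ell$, so that $X\setminus Y\ne\emptyset$.
\begin{itemize}
\item If $\ell=2$, take any $x\in X\setminus Y$ and extend $\cY(x,Y)$ to two
sets. Theorem~\ref{Tgood}(i) applies.
\item If $\ell\ge3$ and $|Y|<\ell$, take any $x\in X\setminus Y$ and extend
$\cY(x,Y)$ to $\ell-1$ sets. Theorem~\ref{Tgood}(i) applies with $\ell-1$ in
place of $\ell$.
\item If $|X|=|Y|=\ell\ge3$, then Theorem~\ref{Trigid} provides, possibly
after interchanging $X$ and $Y$, a word $x\in X\setminus Y$ such that
Theorem~\ref{Tgood}(ii) applies to $\cY(x,Y)$.
\end{itemize}
By \eqref{lower}, we conclude that $\mu>0$. We also get
$\mu\ge2^{-o(n)}\binom Nr$ when $\ell=o(n)$. When $\ell$ and $L$ are fixed and
$r=\floor{n/2}-L$, Theorem~\ref{Tmany} with $K=2L+2$ gives
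$\mu\ge cn^{-\ell/2}2^n$. In view of \eqref{basic}, this proves sufficiency in
Theorem~\ref{Texist} and the upper bounds in Theorems \ref{Tsub} and
\ref{Tpoly}.

2) The lower bound in Theorem~\ref{Tsub} follows from
$\mu\le V(n,r)\le2^{nh(r/n)}$. For the one in Theorem~\ref{Tpoly}, partition
$[n-1]$ into sets $P_1,\dots,P_{\ell-1}$ whose sizes differ by at most one.
Let $w_j$ be the word with support $P_j$, and $e$ the word with support
$\{n\}$. Put
\[
X=\{0,w_1,\dots,w_{\ell-1}\},\qquad Y=\{e,w_1,\dots,w_{\ell-1}\}.
\]
A word $z\in B_r(X)\sd B_r(Y)$ lies in $B_r(0)\sd B_r(e)$, so it has exactly
$r$ ones in $[n-1]$. Let $\sigma$ be the slack of $\supp(z)$. Then
$r<d(z,w_j)\le r+\sigma(P_j)+1$ for every $j$. Hence $\sigma(P_j)\ge0$, while
$\sum_j\sigma(P_j)=n-1-2r\le2L$. There are thus $O(1)$ possible slack vectors,
and each accounts for $O(n^{-(\ell-1)/2}2^n)$ words. So
$\mu=O(n^{-(\ell-1)/2}2^n)$, and \eqref{basic} gives the bound.

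3) For completeness, we prove the known necessity in Theorem~\ref{Texist}. Let
$r\ge\floor{n/2}+3-\ell$. If $r\ge\floor{n/2}$, the balls around any two
complementary words cover $\F^n$, so no code exists when $n\ge2$ \cite{JL}.
When $n=1$, the two balls coincide.

Otherwise put $k=\ceil{N/2}-r$, so that $2\le k\le\ell-2$ and $2k<N$. Take $k$
disjoint pairs and one more set consisting of all the remaining points. If the
size of this last set is odd, add to it one point of the first pair. A good
set avoids the pairs, and so it has fewer than $\ceil{(N-2k)/2}=r$ points.
Hence $f_r=0$, and $\mu=0$ by \eqref{upper}.
\end{proof}

\end{document}
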